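\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{exmp}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sb}{\overline S}
\newcommand{\Xb}{\overline X}
\newcommand{\Lb}{\overline L}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[Extremal log Enriques surfaces]{A short proof of the classification of extremal log Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso and Zhang proved that the extremal rational log Enriques surfaces fall into seven isomorphism classes. We give a short proof of their theorem. The Lefschetz formula is applied to the singular canonical cover itself, whose second Betti number is $3$. This shows at once that the index is $2$ or $3$ and that the cover has at most two singular points. Eleven candidate types remain. One congruence in a discriminant group then serves both to discard four of them and to prove uniqueness for the other seven.
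\end{abstract}

\maketitle

\section*{Introduction}

All varieties are defined over $\CC$. By a \emph{log Enriques surface} we mean a normal projective surface $Z$ which has only quotient singularities and satisfies $K_Z\equiv0$ and $H^1(Z,\OO_Z)=0$. As in [Z] and [OZ], it is a standing convention that \emph{no singular point of $Z$ is Du Val}. The least $I>0$ with $IK_Z\sim0$ is the \emph{index} of $Z$, and
\[
\pi:\Sb=\Spec_Z\Bigl(\bigoplus_{k=0}^{I-1}\OO_Z(-kK_Z)\Bigr)\longrightarrow Z
\]
is its \emph{canonical cover}. The basic properties of this cover are as follows [Z].
\begin{enumerate}
\item $\Sb$ is an abelian surface, or a K3 surface whose singular points are Du Val.
\item $\pi$ is cyclic of degree $I$ and unramified over the smooth locus of $Z$.
\item A generator $g$ of the Galois group multiplies the nowhere vanishing $2$-form of $\Sb$ by $\exp(2\pi i/I)$.
\end{enumerate}
Let $\Delta$ be the exceptional divisor of the minimal resolution $S\to\Sb$. The Dynkin type of $\Delta$ is called the \emph{type} of $Z$. The number $\rank\Delta$ of curves in $\Delta$ is at most $19$, since $S$ has Picard number at most $20$.

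\begin{stmt}{Definition}
We call $Z$ extremal when it is rational and $\rank\Delta=19$.
\end{stmt}

Examples of types $D_{19}$ and $A_{19}$ appeared in [Z]. Naruki and Reid asked whether they are unique, and Oguiso and Zhang showed in [OZ1] that they are. Building on that paper, they obtained the full classification in [OZ].

\begin{stmt}{Main Theorem (Oguiso--Zhang)}
\begin{enumerate}
\item {\rm[Restriction]} The type of an extremal log Enriques surface belongs to the list
\[
D_{19},\quad D_{16}\oplus A_3,\quad D_{13}\oplus A_6,\quad D_7\oplus A_{12},\quad
D_7\oplus D_{12},\quad D_4\oplus A_{15},\quad A_{19}.
\]
\item {\rm[Existence]} All seven types occur.
\item {\rm[Uniqueness]} Two extremal log Enriques surfaces are isomorphic exactly when they have the same type.
\end{enumerate}
Thus there are precisely seven isomorphism classes.
\end{stmt}

The purpose of this paper is to give a simpler proof of this theorem.

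The proof in [OZ] works on the smooth surface $S$. The step singled out there as the hardest is to show that $I$ is $2$ or $3$; it requires a description of the fixed loci of all powers of an automorphism of order $6$. That proof also relies on the characterisation in [OZ1] of two K3 surfaces of Shioda and Inose [SI] by fixed loci, and on the uniqueness theorems of [OZ1] for $D_{19}$ and $A_{19}$. It ends by computing a basis of $\Pic S$ for each of the other five types. The same methods were later applied to rank $18$ by Wang [W] and to index $7$ by Taki [T].

Our main observation is that fixed points are much easier to count on $\Sb$, where $H^2$ has dimension $3$ and the action of $g$ on it is known in advance.

\begin{stmt}{Proposition (cf.\ Lemma (2.2))}
If $Z$ is extremal and $0<k<I$, then $g^k$ has exactly $3+2\cos(2\pi k/I)$ fixed points on $\Sb$.
\end{stmt}

For $I\ge4$ this would give $g^2$ fewer fixed points than $g$, so $I$ is $2$ or $3$. The same formula shows that $\Delta$ has at most two connected components, which removes most of the combinatorics. The second simplification is to replace the bases of $\Pic S$ by a single congruence, Lemma (3.1)(2), which applies to all types, including $D_{19}$ and $A_{19}$.

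In Section 1 we construct the seven surfaces. In Section 2 we count fixed points and are left with eleven candidate types. Section 3 proves the Main Theorem (1), and Section 4 proves the Main Theorem (3).

No result of [OZ] or [OZ1] is assumed. Several ideas do come from those papers, and are proved again here: the construction of examples by contracting a subdiagram, the local Lemma (2.3) and its use on Dynkin diagrams, the count of fixed curves in Lemma (2.5), and the reduction of uniqueness to the Torelli theorem. For prime $I$, the Proposition amounts to comparing the Euler numbers of $\Sb$ and $Z$, a device that goes back to [Z]. The lattice arguments use Nikulin's discriminant forms [N] in the way that is customary for K3 surfaces with Du Val points; compare Shimada [Sh].

\section*{Notation and standard facts}

For an automorphism $h$ of $X$ we write $X^h$ for the fixed locus. A curve $C$ is \emph{stable} if $h(C)=C$, and \emph{fixed} if $C\subset X^h$. If $X$ is smooth and $h$ has finite order, then $h$ is linear in suitable coordinates near each fixed point. In particular $X^h$ is smooth, so distinct fixed curves are disjoint.

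The dual of a lattice $\Lambda$ is $\Lambda^*$. In a negative definite even lattice, the \emph{norm} of $x\in\Lambda^*$ is $-x^2$; modulo $2$ it depends only on the class of $x$ in $\Lambda^*/\Lambda$. The \emph{minimal norm} of a class is the least norm of a representative. It is additive over orthogonal sums.

Besides textbook surface theory, we use the following.

\smallskip
\noindent\textbf{(A) Topological Lefschetz formula.} If $h$ is an automorphism of finite order of a projective variety $X$, \emph{possibly singular}, then
\[
\chi_{\rm top}(X^h)=\sum(-1)^i\tr\bigl(h^*\mid H^i(X,\CC)\bigr).
\]
This is Hopf's trace formula for an invariant triangulation, subdivided so that every stable simplex is fixed pointwise.

\smallskip
\noindent\textbf{(B) Holomorphic Lefschetz formula} [AS]. If moreover $X$ is a smooth surface, $h\ne\mathrm{id}$, and all fixed curves are rational, then
\[
\sum(-1)^i\tr\bigl(h^*\mid H^i(X,\OO_X)\bigr)=\sum_P\frac1{\det(1-dh_P)}
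+\sum_C\frac{1-\lambda_C-\lambda_C\,C^2}{(1-\lambda_C)^2}.
\]
Here $P$ runs over the isolated fixed points, $C$ runs over the fixed curves, and $\lambda_C$ is the eigenvalue of $dh$ normal to $C$.

\smallskip
\noindent\textbf{(C) Gluing} [N, \S1]. Let $N$ be a primitive nondegenerate sublattice of an even unimodular lattice $\Lambda$, and let $T=N^\perp$. Then $\Lambda/(N\oplus T)$ is the graph of an isomorphism $N^*/N\simeq T^*/T$ which changes the sign of the discriminant form $x^2\bmod 2$. Given a second such triple, isometries $N\to N'$ and $T\to T'$ extend to $\Lambda\to\Lambda'$ if and only if they are compatible with these isomorphisms.

\smallskip
\noindent\textbf{(D) Torelli theorem} [PS]. For projective K3 surfaces $S$ and $S'$, a Hodge isometry $H^2(S,\ZZ)\to H^2(S',\ZZ)$ which sends some ample class to an ample class is induced by a unique isomorphism $S'\to S$.

\smallskip
\noindent\textbf{(E) Root lattices} [CS, Ch.~4]. We have $A_n^*/A_n=\ZZ/(n+1)$, and the class $j$, for $0\le j\le n$, has minimal norm $j(n+1-j)/(n+1)$. We have $D_n^*/D_n=\{0,e,s^+,s^-\}$, with minimal norms $0,1,n/4,n/4$. For odd $n$ this group is cyclic and $e$ is its element of order $2$; for even $n$ it is $(\ZZ/2)^2$. An isometry of $D_n$ exchanges $s^+$ and $s^-$, and the isometries of $D_4$ permute $e,s^+,s^-$ transitively.

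\section*{\S1. Construction of the seven surfaces from two cyclic covers}

In this section we prove the Main Theorem (2). The K3 surfaces below are well-known models of the two surfaces studied in [SI] and [V], although we do not need this identification. The method is that of [OZ, \S1].

\begin{exmp}{Example (1.1)}
Let $I=3$ and $V=\PP^1\times\PP^1$, and let $M$ have bidegree $(1,1)$. Let $B=B_1+\dots+B_6$, where $B_1,B_3,B_5$ are distinct fibres of one ruling and $B_2,B_4,B_6$ are distinct fibres of the other.
\end{exmp}

\begin{exmp}{Example (1.2)}
Let $I=2$, let $V$ be the del Pezzo surface of degree $5$, and let $M=-K_V$. Let $B$ be the sum of the ten lines on $V$. The lines can be labelled by the two-element subsets of $\{1,\dots,5\}$ so that two of them meet exactly when their labels are disjoint.
\end{exmp}

In both examples $B=\sum B_i$ has simple normal crossings, $M$ is ample, $B\sim IM$, and $K_V+(I-1)M\sim0$. Hence the cyclic cover of degree $I$ branched along $B$ has trivial canonical sheaf and irregularity $\sum_{k=0}^{I-1}h^1(V,-kM)=0$. Its singular points lie over the nodes of $B$ and have equation $z^I=xy$. So its minimal resolution $X$ is a K3 surface.

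Each $B_i$ gives a smooth rational curve $F_i\subset X$. Each node $B_i\cap B_j$ gives a chain of $I-1$ exceptional curves joining $F_i$ to $F_j$. Let $\sigma$ generate the covering group. All these curves are $\sigma$-stable, and the $F_i$ are fixed. An exceptional curve meets some $F_i$, so it is not fixed. Thus the $F_i$ are the only fixed curves. Linearising along one of them shows that $\sigma$ multiplies the $2$-form $\omega_X$ by a primitive $I$-th root of unity.

\begin{stmt}{Lemma (1.3)}
Let $\Delta\subset X$ consist of $19$ of these curves, including all the $F_i$, and suppose that its connected components are Dynkin diagrams. Let $X\to\Xb$ be the contraction of $\Delta$. Then $Z=\Xb/\langle\sigma\rangle$ is an extremal log Enriques surface whose type is that of $\Delta$.
\end{stmt}

\begin{proof}
The surface $\Xb$ is projective with Du Val singularities, so $Z$ is projective with quotient singularities. As $Z$ is birational to $V$, it is rational and $H^1(Z,\OO_Z)=0$.

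All fixed curves have been contracted, so $q:\Xb\to Z$ is unramified in codimension one. Therefore the local sections of $\OO_Z(kK_Z)$ are the invariant forms $u\,\omega_X^k$ with $u\in q_*\OO_{\Xb}$. In particular $IK_Z\sim0$, and the eigensheaves of $q_*\OO_{\Xb}$ are the sheaves $\OO_Z(-kK_Z)$, $0\le k<I$.

If $P\in\Xb$ is a fixed point and $u\,\omega_X$ is invariant near $P$, then $u(P)=0$. So $K_Z$ is not Cartier at $q(P)$. Every singular point of $\Xb$ is fixed, so every singular point of $Z$ is such a point $q(P)$ and is not Du Val. Since $I$ is prime, it also follows that $Z$ has index $I$ and that $q$ is its canonical cover.
\end{proof}

\begin{stmt}{Proposition (1.4)}
Each type listed in the Main Theorem occurs.
\end{stmt}

\begin{proof}
In Example (1.2), order the ten lines as
\[
12,\ 34,\ 15,\ 23,\ 45,\ 13,\ 24,\ 35,\ 14,\ 25.
\]
Consecutive lines meet. The ten curves $F_i$ and the nine exceptional curves over these intersection points form a diagram $A_{19}$.

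In Example (1.1), for $i+j$ odd, write the chain over $B_i\cap B_j$ as $F_i,E_{ij},E_{ji},F_j$. Take the chain
\[
F_1,E_{12},E_{21},F_2,E_{23},E_{32},F_3,E_{34},E_{43},F_4,E_{45},E_{54},F_5,E_{56},E_{65},F_6,E_{63}
\]
and attach $E_{14}$ and $E_{16}$ to $F_1$. This is a diagram $D_{19}$. Exchanging a single curve gives each of the other types:
\[
\begin{array}{c|ccccc}
\text{remove}&E_{21}&E_{23}&E_{45}&E_{54}&E_{56}\\
\text{add}&E_{25}&E_{25}&E_{52}&E_{52}&E_{52}\\ \hline
\text{type}&D_4\oplus A_{15}&D_7\oplus A_{12}&D_{12}\oplus D_7&D_{13}\oplus A_6&D_{16}\oplus A_3
\end{array}
\]
Lemma (1.3) applies to all seven diagrams.
\end{proof}

\section*{\S2. Fixed points on the canonical cover}

From now on $Z$ is an extremal log Enriques surface, and $I,\Sb,S,\Delta,g$ are as in the Introduction. Since $\Delta\ne\emptyset$, the surface $S$ is K3, and since $Z$ is rational, $I\ge2$. The lift of $g$ to $S$ is again written $g$. We set:
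\begin{itemize}
\item[] $\zeta=\exp(2\pi i/I)$, and $\omega$ a nonzero holomorphic $2$-form on $S$, so that $g^*\omega=\zeta\omega$;
\item[] $N=\Pic S$, and $T$ its orthogonal complement in $H^2(S,\ZZ)$;
\item[] $L\subset N$ the root lattice spanned by the curves of $\Delta$;
\item[] $H\in N\otimes\QQ$ the pull-back of an ample $\QQ$-divisor on $Z$.
\end{itemize}
As $b_2(S)=22$, the classes $H,\omega,\overline\omega$ form a basis of $L^\perp\subset H^2(S,\CC)$. Hence $N\otimes\QQ$ is spanned by $L$ and $H$, while $T\otimes\CC$ is spanned by $\omega$ and $\overline\omega$.

This section is devoted to the next statement, which is the union of Lemmas (2.2), (2.4), (2.5) and (2.6).

\begin{stmt}{Proposition (2.1)}
Put $\delta=|\det N|$. One of the following holds.
\begin{enumerate}
\item $I=2$, $\delta=4$, $T\simeq\left(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\right)$, and $Z$ has type $A_{19}$.
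\item $I=3$, $\delta=3$, $T\simeq\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, and $Z$ has type $D_{19}$, or $D_{19-3m}\oplus A_{3m}$ with $1\le m\le5$, or $D_{19-3m}\oplus D_{3m}$ with $2\le m\le5$.
\end{enumerate}
\end{stmt}

\begin{stmt}{Lemma (2.2)}
For $0<k<I$, the automorphism $g^k$ has exactly $3+2\cos(2\pi k/I)$ fixed points on $\Sb$. Consequently $I$ is $2$ or $3$, and $\Delta$ has at most $I-1$ connected components, each preserved by $g$.
\end{stmt}

\begin{proof}
The space $\Sb$ is obtained from $S$ by collapsing disjoint trees of $2$-spheres to points. The restriction $H^2(S,\CC)\to H^2(\Delta,\CC)$ is onto because $L$ is nondegenerate. By the exact sequence of the pair $(S,\Delta)$, the odd cohomology of $\Sb$ with coefficients in $\CC$ vanishes, and
\[
H^2(\Sb,\CC)=L^\perp=\CC H\oplus\CC\omega\oplus\CC\overline\omega .
\]
Here $g^k$ has eigenvalues $1,\zeta^k,\zeta^{-k}$. Its fixed locus on $\Sb$ is finite, since $\pi$ is unramified outside a finite set. So (A) shows that it has $2+1+\zeta^k+\zeta^{-k}$ fixed points.

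If $I\ge4$, then $\cos(4\pi/I)<\cos(2\pi/I)$, which contradicts $\Sb^{\,g}\subset\Sb^{\,g^2}$. Hence $I$ is $2$ or $3$, and $g$ has $1$ or $2$ fixed points respectively. Since $I$ is prime, a singular point of $\Sb$ not fixed by $g$ would have trivial stabiliser, and its image would be a Du Val point of $Z$. So every singular point of $\Sb$ is fixed.
\end{proof}

Because $\Sb^{\,g}$ is finite, every fixed curve of $g$ on $S$ belongs to $\Delta$.

\begin{stmt}{Lemma (2.3) {\rm(cf.\ [OZ1, Lemmas 2.2 and 3.2])}}
A curve $C$ of $\Delta$ which is stable but not fixed meets exactly two fixed curves if $I=2$, and exactly one if $I=3$.
\end{stmt}

\begin{proof}
On $C\simeq\PP^1$ the map $g$ has two fixed points, with multipliers $\zeta$ and $\zeta^{-1}$. Since $\det dg=\zeta$, the second eigenvalues of $dg$ at these points are $1$ and $\zeta^2$. A fixed curve passes through such a point exactly when the second eigenvalue is $1$. For $I=2$ the two fixed curves so obtained are distinct, as two curves of $\Delta$ meet at most once.
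\end{proof}

\begin{stmt}{Lemma (2.4)}
Every curve of $\Delta$ is stable, so $g^*$ is the identity on $N$. If $I=2$, then $\Delta$ has type $A_{19}$. If $I=3$, then no component of $\Delta$ has type $E_n$.
\end{stmt}

\begin{proof}
If $I=2$, then $\Delta$ is connected by (2.2), so its type is $A_{19}$ or $D_{19}$. The only connected Dynkin diagram with a symmetry of order $3$ is $D_4$. So if $g$ moves a curve of $\Delta$, it acts on a component by the reflection of $A_{19}$, the reflection of $D_{19}$, or a rotation of $D_4$. The middle curve in the first case, and the branch curve in the other two, is then stable but not fixed. It has respectively $0$, $1$, $0$ stable neighbours, whereas (2.3) requires $2$, $2$, $1$ fixed ones. Hence all curves of $\Delta$ are stable. As $g^*H=H$, the action on $N$ is trivial.

A branch curve now carries three fixed points. So it is fixed, and its neighbours are not. If $I=2$, an arm of length one contradicts (2.3), and this excludes $D_{19}$. Let $I=3$, and suppose that $C_1,C_2$ is an arm of length two, with $C_1$ next to the branch curve. By (2.3) for $C_1$, the curve $C_2$ is not fixed. But $C_2$ meets no fixed curve, contrary to (2.3). Every $E_n$ has such an arm.
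\end{proof}

\begin{stmt}{Lemma (2.5)}
If $I=3$, the type of $Z$ is one of those in {\rm(2.1)(2)}.
\end{stmt}

\begin{proof}
Suppose that $S^g$ consists of $a$ isolated points and $b$ curves. The trace of $g^*$ is $20$ on $N$ and $-1$ on $T$, so (A) gives $a+2b=21$. At an isolated fixed point both eigenvalues of $dg$ are $\zeta^2$. Each fixed curve is a $(-2)$-curve with normal eigenvalue $\zeta$. Thus (B) reads
\[
-\zeta=1+\overline\zeta=\frac{a}{(1-\zeta^2)^2}+\frac{b\,(1+\zeta)}{(1-\zeta)^2}=-\frac{\zeta}{3}\,(a-b).
\]
Hence $a-b=3$ and $b=6$.

Let $\Delta_i$ be a connected component of $\Delta$, containing $b_i$ fixed curves. By (2.3) it is partitioned into the sets formed by a fixed curve and its neighbours. Such a set has four elements if the fixed curve is a branch curve, and at most three otherwise. So $\epsilon_i=\rank\Delta_i-3b_i$ is at most $1$, and equality forces $\Delta_i$ to have a branch curve.

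Now $\sum\epsilon_i=19-18=1$, and there are at most two components. So one component has $\epsilon_i=1$, and the other, if present, has $\epsilon_i=0$. By (2.4) the first is of type $D$, and the second is of type $A_{3m}$ or $D_{3m}$.
\end{proof}

The last step is the usual argument for automorphisms acting trivially on the Picard lattice; compare [K].

\begin{stmt}{Lemma (2.6)}
The number $\delta$ and the lattice $T$ are as stated in {\rm(2.1)}.
\end{stmt}

\begin{proof}
By (2.4) and (C), $g^*$ acts trivially on $T^*/T\simeq N^*/N$, that is, $(1-g^*)T^*\subset T$. Therefore $\delta=[T^*:T]$ divides $[T^*:(1-g^*)T^*]=|1-\zeta|^2$. This number is $4$ for $I=2$ and $3$ for $I=3$.

The lattice $T$ is even and positive definite of rank $2$. So it has a reduced Gram matrix $\left(\begin{smallmatrix}2\alpha&\beta\\ \beta&2\gamma\end{smallmatrix}\right)$ with $0\le\beta\le\alpha\le\gamma$. From $4\ge\delta=4\alpha\gamma-\beta^2\ge3\alpha\gamma$ we get $\alpha=\gamma=1$ and $\delta\ge3$. Hence $\delta=|1-\zeta|^2$, and this determines $\beta$.
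\end{proof}

\section*{\S3. Possible types of extremal log Enriques surfaces}

Proposition (2.1) leaves eleven types. Here we discard four of them, and so obtain the Main Theorem (1). Put
\[
\Lb=H^\perp\cap N,\qquad d=|\det\Lb|,\qquad \Gamma=\Lb/L\subset L^*/L .
\]
Then $|\Gamma|^2d=|\det L|$. For the eleven types, $|\det L|$ is one of $4,16,20,28,40,52,64$. Hence $\Gamma$ is a $2$-group and $d$ is prime to $3$.

The group $N/\Lb$ is infinite cyclic. After multiplying $H$ by a positive rational number, we may therefore write
\[
N=\Lb+\ZZ\,(H+v),\qquad v\in L\otimes\QQ .
\]
We keep this normalisation of $H$. Since $v\cdot x=(H+v)\cdot x$ is an integer for all $x\in\Lb$, we have $v\in\Lb^*$. We are free to change $v$ by an element of $\Lb$.

\begin{stmt}{Lemma (3.1)}
\begin{enumerate}
\item The minimal norm of each nonzero class in $\Gamma$ is an even integer $\ge4$.
\item $H^2=\delta/d$, and $-v^2\equiv\delta/d\pmod{2\ZZ}$.
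\item If $I=3$, then $\Lb^*/\Lb$ is cyclic, generated by $v$, and $d\ne1$.
\end{enumerate}
\end{stmt}

\begin{proof}
(1) The lattice $\Lb$ is even. If $x\in\Lb$ has norm $2$, then $x$ or $-x$ is effective by Riemann--Roch. An effective divisor orthogonal to $H$ is supported on $\Delta$, so $x\in L$.

(2) A basis of $\Lb$ together with $H+v$ is a basis of $N$. Replacing $H+v$ by $H$ does not change the Gram determinant, so $\delta=d\,H^2$. The congruence says that $(H+v)^2$ is even.

(3) If $kv\in\Lb$, then $kv\cdot v\in\ZZ$. By (2), $d$ divides $3k$, and hence divides $k$. So $v$ has order $d$ in the group $\Lb^*/\Lb$, which itself has order $d$. If $d=1$, then $v\in\Lb$ would have odd norm by (2).
\end{proof}

\begin{stmt}{Lemma (3.2)}
For the types $A_{19}$, $D_{19}$, $D_{13}\oplus A_6$ and $D_7\oplus A_{12}$ we have $\Lb=L$. The types $D_{10}\oplus A_9$, $D_{13}\oplus D_6$, $D_{10}\oplus D_9$ and $D_4\oplus D_{15}$ do not occur.
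\end{stmt}

\begin{proof}
If $\Gamma\neq0$, it contains a class of order $2$. By (E), the classes of $L^*/L$ killed by $2$ have the following minimal norms:
\[
\begin{array}{l|l}
A_{19}&\{0,5\}\\
D_{19},\ D_{13}\oplus A_6,\ D_7\oplus A_{12}&\{0,1\}\\ \hline
D_{10}\oplus A_9&\{0,1,5/2\}+\{0,5/2\}\\
D_{13}\oplus D_6&\{0,1\}+\{0,1,3/2\}\\
D_{10}\oplus D_9&\{0,1,5/2\}+\{0,1\}\\
D_4\oplus D_{15}&\{0,1\}+\{0,1\}
\end{array}
\]
None of these values is an even integer $\ge4$. So $\Lb=L$ in all eight cases, by (3.1)(1). In the last four cases $L$ has a summand $D_n$ with $n$ even. Then $\Lb^*/\Lb$ is not cyclic, contrary to (3.1)(3).
\end{proof}

The seven remaining types are those of the Main Theorem (1).

\section*{\S4. Uniqueness of the surface of each type}

We now prove the Main Theorem (3). Isomorphic surfaces have isomorphic canonical covers, and hence the same type. For the converse, let $Z$ and $Z'$ be extremal of the same type, and mark the objects attached to $Z'$ with a prime. By (2.1), $I=I'$, $\delta=\delta'$ and $T\simeq T'$.

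The following criterion takes the place of [OZ, Proposition (4.1)]. The step that extends an isometry over $T$ is quoted there from Vinberg [V]; we include its proof.

\begin{stmt}{Proposition (4.1)}
If there is an isometry $\varphi:\Lb\to\Lb'$ with $\varphi(v)\equiv v'\pmod{\Lb'}$, then $Z\simeq Z'$.
\end{stmt}

\begin{proof}
We have $H^2=H'^2$ by (3.1)(2). So setting $\varphi(H)=H'$ extends $\varphi$ to an isometry $N\to N'$.

By (3.1)(1), the vectors of norm $2$ in $\Lb$ are the roots of $L$. The curves of $\Delta$ form a base of this root system, and likewise for $\Delta'$. The Weyl group of $L'$ acts on $N'$, fixes $H'$, and is transitive on bases. After composing $\varphi$ with one of its elements, we may assume that $\varphi$ sends the curves of $\Delta$ to those of $\Delta'$.

Define $w\in L\otimes\QQ$ by $w\cdot C=1$ for all curves $C$ of $\Delta$. It is relatively ample for $S\to\Sb$. So for small rational $t>0$, the class $H+tw$ is ample, and so is its image $H'+tw'$.

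The lines $\CC\omega$ and $\CC\overline\omega$ are the two isotropic lines of $T\otimes\CC$. Rotations preserve each of them, and reflections exchange them. Both lattices in (2.1) admit a reflection, so there is an isometry $\psi:T\to T'$ with $\psi(\CC\omega)=\CC\omega'$. The discriminant form of $T$ has only one nontrivial automorphism, and a rotation of $T$ induces it. Indeed, for $I=3$ this automorphism is $-1$ on $\ZZ/3$. For $I=2$ it exchanges the two classes of square $1/2$ in $(\ZZ/2)^2$, as the quarter turn does. Composing $\psi$ with this rotation if necessary, we can glue $\varphi$ and $\psi$ by (C) to a Hodge isometry $H^2(S,\ZZ)\to H^2(S',\ZZ)$.

By (D), this isometry is induced by an isomorphism $f:S'\to S$, and $f(\Delta')=\Delta$. Both $f^{-1}gf$ and $g'$ act trivially on $N'$ and multiply $\omega'$ by $\zeta$. So they agree on $H^2(S',\ZZ)$, and they are equal by the uniqueness in (D). Hence $f$ descends to an isomorphism $Z'\to Z$.
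\end{proof}

It remains to check the hypothesis of (4.1).

\begin{stmt}{Lemma (4.2)}
Up to isometry, the pair $(\Lb,\ v\bmod\Lb)$ depends only on the type.
\end{stmt}

\begin{proof}
\emph{Case 1: $A_{19}$.} By (3.2), $\Lb=L$, so $v$ is a class $j\in\ZZ/20$. The congruence (3.1)(2) reads $j(20-j)\equiv4\pmod{40}$. Hence $j=2i$ with $i^2\equiv-1\pmod{10}$, that is, $j=\pm6$. The isometry $-1$ exchanges the two solutions.

\smallskip
\emph{Case 2: $D_{19}$, $D_{13}\oplus A_6$, $D_7\oplus A_{12}$.} Again $\Lb=L$, and $L^*/L=\ZZ/4\oplus\ZZ/p$ with $p=1,7,13$ respectively. By (3.1)(3), any other solution of (3.1)(2) has the form $kv$ modulo $L$, and then $4p$ divides $3(k^2-1)$. So $k\equiv\pm1\pmod4$ and $k\equiv\pm1\pmod p$. Multiplication by $k$ is therefore induced by an isometry which is $\pm1$ on each summand of $L$.

\smallskip
In the remaining cases we show that $d=4$ and that $\Gamma$ is unique up to an isometry of $L$. This suffices: by (3.1)(3), $v$ is then one of the two generators of $\Lb^*/\Lb\simeq\ZZ/4$, and $-1$ exchanges them.

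\smallskip
\emph{Case 3: $D_{16}\oplus A_3$, $D_7\oplus D_{12}$.} The group $L^*/L$ has order $16$ and is not cyclic. By (3.1)(3), $\Gamma\ne0$ and $d\ne1$, so $|\Gamma|=2$ and $d=4$. The classes killed by $2$ have minimal norms $\{0,1,4\}+\{0,1\}$ for the first type and $\{0,1\}+\{0,1,3\}$ for the second. By (3.1)(1), the generator of $\Gamma$ is $(s^\pm,0)$ and $(e,s^\pm)$ respectively. An isometry of $L$ exchanges the two signs.

\smallskip
\emph{Case 4: $D_4\oplus A_{15}$.} The classes of $D_4^*/D_4$ have minimal norm $0$ or $1$. The classes of $A_{15}^*/A_{15}$ with integral minimal norm are $0,\pm4,8$, with minimal norms $0,3,4$. By (3.1)(1), every nonzero element of $\Gamma$ is $(0,8)$ or $(x,\pm4)$ with $x\ne0$.

If $\Gamma\subset\{0,(0,8)\}$, then $D_4$ is an orthogonal summand of $\Lb$, contrary to (3.1)(3). So $\Gamma$ contains some $(x,4)$ with $x\neq0$, and this element has order $4$. Since $|\Gamma|^2d=64$ and $d\ne1$, it generates $\Gamma$, and $d=4$. The isometries of $D_4$ permute the three choices of $x$ transitively.
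\end{proof}

Proposition (4.1) and Lemma (4.2) give $Z\simeq Z'$. The Main Theorem is proved. \qed

\begin{thebibliography}{OZ1}

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[K]{K} S. Kond\=o, \emph{Automorphisms of algebraic K3 surfaces which act trivially on Picard groups}, J. Math. Soc. Japan \textbf{44} (1992), 75--98.

\bibitem[N]{N} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[OZ]{OZ} K. Oguiso and D.-Q. Zhang, \emph{On the complete classification of extremal log Enriques surfaces}, Math. Z. \textbf{231} (1999), 23--50; arXiv:math/9906005.

\bibitem[OZ1]{OZ1} K. Oguiso and D.-Q. Zhang, \emph{On the most algebraic K3 surfaces and the most extremal log Enriques surfaces}, Amer. J. Math. \textbf{118} (1996), 1277--1297.

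\bibitem[PS]{PS} I. I. Piatetski-Shapiro and I. R. Shafarevich, \emph{A Torelli theorem for algebraic surfaces of type K3}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 530--572.

\bibitem[Sh]{Sh} I. Shimada, \emph{On normal K3 surfaces}, Michigan Math. J. \textbf{55} (2007), 395--416; arXiv:math/0607450.

\bibitem[SI]{SI} T. Shioda and H. Inose, \emph{On singular K3 surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 119--136.

\bibitem[T]{T} S. Taki, \emph{Log Enriques surfaces of index $7$ and type $A_{15}$}, arXiv:1808.03751.

\bibitem[V]{V} \`E. B. Vinberg, \emph{The two most algebraic K3 surfaces}, Math. Ann. \textbf{265} (1983), 1--21.

\bibitem[W]{W} F. Wang, \emph{The classification of log Enriques surfaces of rank $18$}, arXiv:1008.2488.

\bibitem[Z]{Z} D.-Q. Zhang, \emph{Logarithmic Enriques surfaces}, J. Math. Kyoto Univ. \textbf{31} (1991), 419--466.

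\end{thebibliography}

\end{document}
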